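\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Rem*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\msA}{\mathscr A}
\newcommand{\msE}{\mathscr E}
\newcommand{\msR}{\mathscr R}
\newcommand{\msU}{\mathscr U}
\newcommand{\sfB}{\mathsf B}
\newcommand{\mbs}{\mathbf s}
\newcommand{\vp}{\varpi}

\title{Classification of $q$-deformed twisted adjoint orbits and of their irreducible representations}
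\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a simply connected compact Lie group with complexification $G=UAN$, and let $\nu$ be a possibly degenerate involution of $G$, with associated real group $G_\nu$. We show that the $q$-deformed $U$-orbits in $G_\nu\backslash G$ are indexed by the dominant integral weights of the fixed point Lie algebra of $\nu$. We then show that the C$^*$-algebra of each such orbit is type I, and that its irreducible representations are indexed by $G_\nu\backslash G/AN$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $U$ be a simply connected compact Lie group with maximal torus $T$, and let $G=UAN$ be its complexification, with Borel subgroup $B=TAN$. An involution $\nu$ of $G$ preserving $U$ and $B$ determines a real form $G_\nu$. The $U$-orbits in $G_\nu\backslash G$ are twisted adjoint orbits, and the symmetric space $U^\nu\backslash U$ is one of them. If $\nu$ degenerates to an involution of a Levi subgroup, the flag manifolds of $U$ appear as well. In either case we write $\mfk$ for the complex fixed point Lie algebra of $\nu$.

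De Commer \cite{DC} quantized these orbits for $0<q<1$. Each point $x$ of a quantum double coset space $G_{\nu,q}\backslash G_{\R,q}/U_q$ gives a C$^*$-algebra $C_q(O_x^\nu)$ with an ergodic action of $U_q$. The main theorem of \cite{DC} describes its von Neumann algebraic completion,
\[
L^\infty_q(O_x^\nu)\cong\Big(\bigoplus_{v\in W_\nu/W_\nu^+}B(\mathcal H_v)\Big)\overline\otimes L^\infty(T/T^\nu),
\]
together with the invariant state. Two problems are left open there. The first is to determine which $x$ exist. The second is to understand $C_q(O_x^\nu)$ itself, since the von Neumann algebra only detects the open $B$-orbits in $G_\nu\backslash G$. We prove the following, for all $U$, $\nu$ and $q$.

\begin{Theorem*}[Theorem \ref{ThA}, Theorem \ref{ThB} and Corollary \ref{CorSeries}]\leavevmode
\begin{enumerate}
\item The points $x\in G_{\nu,q}\backslash G_{\R,q}/U_q$ are in bijection with the real dominant integral weights of $\mfk$.
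\item For every such $x$ the C$^*$-algebra $C_q(O_x^\nu)$ is type I, and there is an explicit $T$-equivariant bijection from its set of irreducible representations, up to equivalence, to $G_\nu\backslash G/AN$.
\item $C_q(O_x^\nu)$ has a finite composition series indexed by $G_\nu\backslash G/B$. The spectrum of each subquotient is homeomorphic to the corresponding $T$-orbit in $G_\nu\backslash G/AN$.
\end{enumerate}
\end{Theorem*}

For example, for $G_\nu=SL(3,\R)$ there is one quantum orbit for each spin in $\frac12\Z_{\ge0}$, and its irreducible representations form three circles and a two-dimensional torus.

\begin{Rem*}\leavevmode
\begin{enumerate}
\item For the natural Poisson structure, the symplectic leaves of a $U$-orbit are its intersections with the $AN$-orbits \cite{EL,FL}. So the second statement extends the correspondence between leaves and irreducible representations known for $U$ \cite{LS}, for flag manifolds \cite{SD}, and for quotients by Poisson subgroups \cite{NT}.
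\item The closest earlier results are those of De Commer and Moore \cite{DCMo1,DCMo2} and Moore \cite{Mo}. They prove the analogues of the first two statements for the reflection equation algebra of $GL(N)$, which is type $A$ with trivial diagram involution. We take from them the notion of shape, and the plan of linking small cells to the big cell by rank one convolutions. Our proofs do not use their calculus of quantum minors.
\item The first statement was known for Hermitian symmetric pairs \cite{DC13}, and in the rank two cases computed in \cite{DC}. Related module categories are studied by Mudrov \cite{Mu}, and their unitarizability for Levi stabilizers by Hoshino \cite{Ho}.
\item The combinatorics of Section \ref{SecAsc} is that of Richardson and Springer \cite{RS}. Formula \eqref{EqFZ} is a version of the determinantal identity of \cite{FZ}, and Lemma \ref{LemLimit} is modelled on Weinstein's splitting theorem \cite{We}.
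\item We do not determine how the different $T$-orbits are attached to each other in the Jacobson topology.
\end{enumerate}
\end{Rem*}

The paper is organized as follows. The \emph{first section} collects the results we need from \cite{DC} and describes $G_\nu\backslash G/AN$. The \emph{second section} classifies the quantum orbits, by a degeneration to $q=1$. The \emph{third section} attaches a shape to each irreducible representation. The \emph{fourth section} studies how shapes change under rank one convolutions, and the \emph{fifth section} deduces the classification.

\section{Quantum orbits and their classical counterparts}

\subsection{Notation}

We use the conventions of \cite{DC}. The simple roots $\alpha_r$ are indexed by $I$, and $\Delta,Q,P,W,\rho,\vp_r$ have their usual meaning. Weights are elements of $\mfa=\operatorname{Lie}A$, ordered by dominance, and $T$ is the character group of $P$. In $U_q(\mathfrak u)$ we have $\Delta(E_r)=E_r\otimes1+K_r\otimes E_r$ and $E_r^*=F_rK_r$. The $R$-matrix $\msR$ lies in $U_q(\mathfrak b)\hat\otimes U_q(\mathfrak b^-)$ and has diagonal part $q^{-(\mathrm{wt},\mathrm{wt})}$.

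We write $[\xi]$ for the weight of a vector $\xi$, and $\doteq$ for equality up to a strictly positive scalar. In the irreducible module $V_\vp$ we let $\xi_{w\vp}$ be the unit vector obtained from the highest weight vector $\xi_\vp$ by applying maximal powers of the $F_r$ along a reduced word for $w$, and normalizing. At $q=1$ it equals $\dot w\xi_\vp$, with $\dot w\in U$ the standard lift.

A \emph{reduced twisting datum} $\nu=(\tau,\epsilon)$ consists of a diagram involution $\tau$ and numbers $\epsilon_r=\epsilon_{\tau r}\in\{0,\pm1\}$, with $\epsilon_r\ge0$ when $\tau r\ne r$. A general twisting datum can be replaced by a reduced one \cite[Lemma 3.5, Proposition 7.1]{DC}, so we fix such a $\nu$. We write $\epsilon_Q$ for the multiplicative extension of $\alpha_r\mapsto\epsilon_r$, and $\omega_+=\frac12(\omega+\tau\omega)$. Put
\[
J=\{r\mid\epsilon_r\ne0\},\qquad\rho^J=\sum_{r\notin J}\vp_r,\qquad W^J=\{w\mid w\Delta_J^+\subseteq\Delta^+\},\qquad W_\nu=(W_J)^\tau .
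\]
We write $\vp\perp J$ if $\vp$ is orthogonal to $\Delta_J$.

The rule $e_r\mapsto\epsilon_re_{\tau r}$ defines an endomorphism $\nu$ of $\mfn$, and an involution of the Levi subgroup $L_J$ preserving $L_J\cap U$. Let $\mfk=\mathfrak l_J^\nu$. Its root system $\Delta_\mfk\subseteq\mfa^\tau$ consists of the indivisible $\nu$-compact roots of \cite{DC}, and its Weyl group is $W_\nu^+$. The set $W_\nu^-$ of $v\in W_\nu$ keeping $\Delta_\mfk^+$ positive is a transversal for $W_\nu/W_\nu^+$. It agrees with the set so denoted in \cite{DC}, by Theorem 2.26 and the proof of Lemma 2.27 there.

\subsection{Quantum orbits}

The $*$-algebra $\msA=\mcO_q(Z_\nu)$ is the direct sum of the spaces of entries of matrices $Z_\vp\in\operatorname{End}(V_\vp)\otimes\msA$, $\vp\in P^+$. In an entry $Z(\xi,\eta)$ we call $\xi$ the \emph{row} and $\eta$ the \emph{column}. Put $\msR_\tau=(\mathrm{id}\otimes\tau)\msR$. The product \cite[Definition 2.24]{DCM} is given on $V_\vp\otimes V_{\vp'}$ by
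\begin{equation}\label{EqFus}
\msR_{12}^{-1}Z_1\msR_{\tau,12}Z_2=\mcZ,\qquad\mcZ:=\sum_\iota\epsilon_Q(\vp+\vp'-\vp'')\,\iota Z_{\vp''}\iota^*,
\end{equation}
where $\iota\colon V_{\vp''}\to V_\vp\otimes V_{\vp'}$ runs over a complete orthogonal family of isometric intertwiners. If $\vp'\perp J$, only the Cartan component $\vp''=\vp+\vp'$ contributes. Since the braiding is an intertwiner, we get the reflection equation
\begin{equation}\label{EqRE}
\msR_{21}Z_1\msR_{\tau,12}Z_2=\msR_{21}\msR_{12}\mcZ=Z_2\msR_{\tau,21}Z_1\msR_{12}.
\end{equation}
The involution is $Z_\vp(\xi,\eta)^*=Z_{\tau\vp}(\tau\eta,\tau\xi)$. The coaction of $\mcO_q(U)$ is $Z\mapsto\tau(U)_{13}^*Z_{12}U_{13}$, so $Z(\xi,\eta)$ has $T$-weight $[\eta]-\tau[\xi]$. The coaction gives convolution products $\pi*\pi'$ with representations $\pi'$ of $\mcO_q(U)$.

Coinvariants are central, and $C_q(O_x^\nu)$ is the universal C$^*$-algebra of the fiber at a character $x$ of the coinvariants. As $U_q$ is coamenable, $\pi*\pi_{\mathrm{reg}}$ is faithful for every nonzero representation $\pi$ of $C_q(O_x^\nu)$.

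Inverting the elements $a_\vp\doteq Z_\vp(\xi_\vp,\xi_\vp)$ gives an algebra $\mcO_q(Z_\nu^{\mathrm{reg}})$ with a triangular decomposition and generators $x_r^*,a_\omega,x_r$. For $\mu\in\mfa^\tau$ let $M(\mu)$ be its Verma module with highest weight $a_\omega\mapsto q^{2(\rho-\mu,\omega)}$. It is graded by \emph{depth}, with $x_r^*$ of depth $\alpha_{r,+}$. Let $V(\mu)$ be its quotient by the radical of the invariant Hermitian form. We call $\mu$ \emph{unitarizable} if this form is positive semidefinite.

\begin{Prop}[\cite{DC}]\label{PropDC}\leavevmode
\begin{enumerate}
\item Taking the central character $x_\mu$ is a bijection from the unitarizable $\mu$ onto $G_{\nu,q}\backslash G_{\R,q}/U_q$.
\item The irreducible representations of $C_q(O^\nu_{x_\mu})$ with $a_\rho$ injective are the highest weight representations with highest weight $a_\omega\mapsto u(\omega)q^{2(\rho-v\mu,\omega)}$, where $v\in W_\nu^-$ and $u\in T$ satisfy
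\begin{equation}\label{EqSign}
u(\omega)=\epsilon_Q(\omega-v^{-1}\omega),\qquad\omega\in P^\tau .
\end{equation}
Here $u$ determines $v$. The same $u$ occur if $v$ is allowed to range over $W_\nu$.
\item If $M(\mu)$ has a singular vector of depth $\gamma$, then $\mu-\gamma\in W_\nu\mu$.
\item If $\mu$ is unitarizable and $(\mu,\beta)>0$ for all $\beta\in\Delta_\mfk^+$, then
\begin{equation}\label{EqChar}
\sum_\gamma\dim V(\mu)_\gamma\,e^{-\gamma}=\frac{\sum_{v\in W_\nu^+}\det(v|_{\mfa^\tau})\,e^{v\mu-\mu}}{\prod_{\alpha\in\Delta^+}(1-e^{-\alpha_+})}.
\end{equation}
\end{enumerate}
\end{Prop}

In \cite{DC}, the first two parts are Lemmas 5.6 and 5.9, Theorem 5.26 and Corollary 5.27, combined with Theorem 2.26 and Lemma 2.28. The third is Corollary 4.9. The fourth is formula (6.5), whose constant is evaluated in the proof of Theorem 6.5.

Let $\chi_t$, $t\in T$, be the characters of $\mcO_q(U)$. Let $\mbs_r$ be the representation on $\ell^2(\mathbb N)$ which factors through the $r$-th copy of $\mcO_{q_r}(SU(2))$, with $U_{11}e_k=(1-q_r^{2k})^{1/2}e_{k-1}$ and $U_{21}=\mathsf b$, where $\mathsf be_k=q_r^ke_k$. Modulo compact operators, $\mbs_r$ is evaluation on the circle $\alpha_r^\vee(\mathbb T)$.

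We also need the Podle\'s spheres, in the form of \cite[Proposition 1.14]{DC}. The algebra $\mcO_{q_r}(H_2)$ is generated by a selfadjoint $2\times2$ matrix $\sfB$ satisfying the reflection equation. It has the central coinvariants
\[
\mathsf D=\sfB_{22}\sfB_{11}-q_r^{-2}\sfB_{21}\sfB_{12},\qquad\mathsf T=q_r\sfB_{11}+q_r^{-1}\sfB_{22}.
\]

\begin{Prop}\label{PropPod}
In a nonzero representation with $\mathsf D\le0$, the operator $\sfB_{11}$ is not invertible. If $\chi$ is a character with $\chi(\sfB_{11})=0$ and $\chi(\mathsf D)<0$, then $\chi*\mbs_r$ has an orthonormal basis $e_k^\pm$, $k\ge0$, with
\[
\sfB_{11}e_k^\pm=\pm b_\pm q_r^{2k}e_k^\pm\quad(b_\pm>0),\qquad\sfB_{21}e_0^\pm=0,\qquad\sfB_{12}e_k^\pm\doteq e_{k+1}^\pm .
\]
\end{Prop}

\subsection{Monomials}

Take $q=1$, and let $\msE\in\prod_\vp\operatorname{End}(V_\vp)$ act by $\msE\xi=\epsilon_Q(\vp-[\xi])\xi$. The elements of $G\msE G$ satisfy \eqref{EqFus} with $\msR=1$. Let $G$ act by $z\cdot g=\tau(g)^*zg$, and let $X_\nu\cong G_\nu\backslash G$ be the orbit of $\msE$. For $J=I$ the stabilizer $G_\nu$ is the real form of the introduction.

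\begin{Def}
A \emph{monomial} is an element of $N_U(T)\msE N_U(T)$. It can be written uniquely as
\[
n=\dot y\,u\,\msE\,\dot w^{-1},\qquad y\in W,\quad w\in W^J,\quad u\in T,
\]
and then $\langle\xi_{y\vp},n\xi_{w\vp}\rangle=u(\vp)$. We call $(y,w)$ the \emph{pair} of $n$. We call $n$ \emph{balanced} if $y\in\tau(w)W_J$ and the linear map $y^{-1}\circ\tau\circ w$ is an involution.
\end{Def}

\begin{Lem}\label{LemClass}\leavevmode
\begin{enumerate}
\item Each $AN$-orbit in $X_\nu$ contains exactly one monomial, and this monomial is balanced.
\item We have $u\msE\in X_\nu$ if and only if \eqref{EqSign} holds for some $v\in W_\nu$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By the Bruhat decomposition, $G\msE G$ is the union of the sets $N^-mN$, where $m=nb$ with $n$ a monomial and $b\in A$. The union is disjoint, since $m$ is read off from the highest nonzero entry in the highest nonzero column. This also gives uniqueness.

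The involution $z\mapsto\tau(z)^*$ fixes $X_\nu$ pointwise and permutes the elements $m$. So if $z\in X_\nu\cap N^-mN$, then $m$ is fixed. The stabilizer of $m$ in $N^-\times N$ is unipotent and therefore has trivial $H^1(\Z/2,-)$, whence $z\in m\cdot N$. From $\tau(m)^*=m$ we get $\tau(n)^*=n$ and $\tau(b)n=nb$, so $n=m\cdot b^{-1/2}$. Finally, $\tau(n)^*=n$ gives $(\tau(w),\tau(y))=(yv,wv)$ for some $v\in W_J$, so $n$ is balanced.

(2) Suppose $u\msE=\msE\cdot g$. On $V_{\rho^J}$ the operator $\msE$ projects onto the highest weight vector, so $g$ lies in the negative parabolic subgroup of type $J$. Its unipotent radical fixes $\msE$, so we may take $g\in L_J$, and then $\nu(g)^*g=u$. It follows that $\operatorname{Ad}g$ commutes on $T_\C$ with the conjugation $l\mapsto\nu(l^*)^{-1}$. Hence it maps the standard maximally compact Cartan subalgebra of the real form of $L_J$ to another maximally compact one. These are conjugate in the real form \cite[Chapter VI]{Kn}, so we may take $g=\dot v^{-1}t$ with $v\in W_\nu$ and $t\in T_\C$. This gives \eqref{EqSign}. Conversely, the elements $\msE\cdot\dot v^{-1}t$ with $t\in T$ give all solutions of \eqref{EqSign}.
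\end{proof}

\section{The set of quantum orbits}

Let $\rho_\mfk$ be the half-sum of $\Delta_\mfk^+$.

\begin{Theorem}\label{ThA}
An element $\mu\in\mfa^\tau$ is unitarizable if and only if
\begin{equation}\label{EqInt}
(\mu,\beta^\vee)\in\Z_{>0}\qquad\text{for all }\beta\in\Delta_\mfk^+ .
\end{equation}
Hence $x_\mu\mapsto\mu-\rho_\mfk$ is a bijection from $G_{\nu,q}\backslash G_{\R,q}/U_q$ onto the real dominant integral weights of $\mfk$.
\end{Theorem}

\subsection{Necessity}

Let $\mu$ be unitarizable and let $\beta$ be a simple root of $\mfk$. The dominant chamber of $W_\nu^+$ is the union of the $v^{-1}$-translates, $v\in W_\nu^-$, of the dominant chamber of $W_\nu$. One of these has $\beta^\perp$ as a wall, so $v\beta=\alpha_{r,+}$ for some $v\in W_\nu^-$ and $r\in J$. By Proposition \ref{PropDC}(2) there is a unitary module with highest weight
\[
a_\omega\mapsto\epsilon_Q(\omega-v^{-1}\omega)q^{2(\rho-v\mu,\omega)}.
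\]
Restrict it to the subalgebra attached to $\{r,\tau r\}$. If $\tau r=r$, the eigenvalue of $\epsilon_ra_{\alpha_r}$ has sign $\epsilon_Q(\beta)=1$, and we are in the compact rank one case \cite[Corollary 5.17]{DC}. Otherwise we are in one of the two rank two cases of \cite[Appendix]{DC}. In all three cases those results say that $(v\mu,\alpha_{r,+}^\vee)\in\Z_{>0}$. This proves \eqref{EqInt}.

\subsection{The limit $q\to1$}

We now let $q=e^{-h}$ vary, and write $M_h(\mu)$ and $V_h(\mu)$. Let $M_\mfk(\mu)$ be the Verma module of $\mfk$ with highest weight $\mu-\rho_\mfk$, with the Shapovalov form for the compact real form.

\begin{Lem}\label{LemLimit}
For small $h>0$ one can choose generators $y_i$ for the augmentation ideal of the algebra generated by the $x_r$, and bases for the graded pieces of $M_h(\mu)$, with the following properties.
\begin{enumerate}
\item The Gram matrices and the matrices of $y_i,y_i^*$ extend continuously in $(h,\mu)$ to $h=0$.
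\item There are a graded Fock space $\mathcal F$, with positive definite form, and a constant $\delta\in\mfa^\tau$ such that the limit is $M_0(\mu)\cong\mathcal F\otimes M_\mfk(\mu+\delta)$, as a graded space with a Hermitian form.
\item A homogeneous vector of $M_0(\mu)$ killed by all $y_i$ is the vacuum tensored with a singular vector $\zeta$. The $y_i^*$ generate $\mathcal F\otimes U(\mfk)\zeta$ from it.
\end{enumerate}
\end{Lem}
\begin{proof}
By \cite[\S3.2]{DC}, $\mcO_q(Z_\nu^{\mathrm{reg}})$ is the $*$-subalgebra generated by $x_r=E_r$ and $a_\omega\doteq K^+_{-\tau\omega}K^-_{-\omega}$ in the twisted double of $U_q(\mathfrak b)$ and $U_q(\mathfrak b^-)$. The cross relations of this double are
\begin{equation}\label{EqDouble}
XY=(X_{(1)},Y_{(1)})\,Y_{(2)}X_{(2)}\,(\nu S(X_{(3)}),Y_{(3)}).
\end{equation}
Here $(K_\omega,K_\chi)=q^{-(\omega,\chi)}$, $(E_r,F_s)=\delta_{rs}/(q_r^{-1}-q_r)$, $\nu(E_r)=\epsilon_rE_{\tau r}$ and $\nu(K_\omega)=K_{\tau\omega}$.

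Let $\mathscr B^\pm$ be spanned, over convergent power series in $h$, by the ordered monomials in the $K_\omega^\pm$ and the rescaled root vectors $hE_\beta$, respectively $hF_\beta$. We use the following facts about these forms \cite{DCP}. They are Hopf algebras, independent of the choice of root vectors, and commutative modulo $h$. For the trivial datum, the bracket $\{X,Y\}_+=h^{-1}[X,Y]\bmod h$ on their double vanishes at the unit. It induces on the cotangent space there the Lie algebra $\mathfrak g\oplus\mathfrak h$, with $d(hE_\beta)=e_\beta$ and $d(hF_\beta)=f_\beta$. Finally,
\[
(X,Y)=\varepsilon(X)\varepsilon(Y)+h\langle dX,dY\rangle+O(h^2),
\]
where $\langle-,-\rangle$ is a positive multiple of the invariant form on $\mfn\times\mfn^-$.

By \eqref{EqDouble} the twisted double is also commutative modulo $h$, with
\begin{equation}\label{EqPois}
\{X,Y\}_\nu=\{X,Y\}_++X_{(1)}Y_{(1)}\langle(1-\nu)dX_{(2)},dY_{(2)}\rangle\qquad(X\in\mathscr B^+,\ Y\in\mathscr B^-).
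\end{equation}
The value of this bracket at the unit is $\langle(1-\nu)dX,dY\rangle$. If $dX$ and $dY$ are both $\nu$-fixed, the last term of \eqref{EqPois} has zero differential at the unit, so $d\{X,Y\}_\nu=[dX,dY]$.

Let $\msU$ be the induced integral form of $\mcO_q(Z_\nu^{\mathrm{reg}})$, with $h^{1/2}$ adjoined. We set $a_\omega=1$ when $\omega_+=0$, as these elements are central and act trivially. Choose an orthonormal basis of $\mfn$ consisting of $\mfa^\tau$-weight vectors which are eigenvectors of $\nu$, and lift it to linear combinations of the $hE_\beta$. Call the lifts $\bar k_j$ for the eigenvalue $1$, and $\bar p_i$ for the eigenvalues $0$ and $-1$. Put $\bar t_\omega=(a_\omega-1)/2$.

Give degree $2$ to $\bar k_j,\bar k_j^*,\bar t_\omega$, degree $1$ to $\bar p_i,\bar p_i^*,h^{1/2}$, and degree $0$ to $a_\omega$. Let $F^d\subseteq\msU$ be the span of the ordered monomials of degree at least $d$. By the previous paragraph, the commutator of generators of degrees $d$ and $d'$ lies in $hF^{d+d'-2}$. Each reordering thus preserves the degree and produces a factor $h$. Since $h^{d/2}\msU\subseteq F^d$, straightening terminates, and $F^dF^{d'}\subseteq F^{d+d'}$.

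So $\msU'=\sum_dh^{-d/2}F^d$ is a $*$-algebra. It contains $p_i=h^{-1/2}\bar p_i$, $k_j=h^{-1}\bar k_j$ and $t_\omega=h^{-1}\bar t_\omega$. It preserves the lattice in $M_h(\mu)$ with basis the ordered monomials in $p_i^*,k_j^*$ applied to the highest weight vector. Taking the $p_i,k_j$ as the $y_i$, we get (1).

Now work in $\msU'/h^{1/2}\msU'$. The $p_i,p_i^*$ generate a Weyl algebra $\mathsf W$, with $[p_i,p_i^*]>0$ by \eqref{EqPois}. Identify the span of the $k_j,k_j^*,t_\omega$ with $\mfk$, where $t_\omega$ corresponds to $\omega_+$. For $k,k'$ in this span, $\operatorname{ad}k$ preserves the span of the $p_i,p_i^*$, and $[k,k']$ differs from the bracket in $\mfk$ by an element of $\mathsf W$.

Let $Q_k\in\mathsf W$ be the symmetrized quadratic element with $\operatorname{ad}Q_k=\operatorname{ad}k$ on $\mathsf W$. The elements $\hat k=k-Q_k$ commute with $\mathsf W$, which has trivial center. They therefore satisfy the relations of $\mfk$ up to a scalar $2$-cocycle. This cocycle has weight zero and vanishes on the Cartan subalgebra. As $\mfk$ is reductive, it disappears after shifting the $\hat t_\omega$ by real constants.

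We obtain a $*$-homomorphism from $\mathsf W\otimes U(\mfk)$ onto $\msU'/h^{1/2}\msU'$. The highest weight vector of $M_0(\mu)$ is a vacuum for $\mathsf W$, and it is a highest weight vector for $\mfk$ whose weight differs from $\mu$ by a constant. So $M_0(\mu)$ is a quotient of $\mathcal F\otimes M_\mfk(\mu+\delta)$. The graded dimensions agree, which proves (2). For (3), note that $Q_{k_j}$ kills every vector killed by all $p_i$, and use that ordered monomials span $\msU'$.
\end{proof}

\subsection{Sufficiency}

\emph{Step 1.} Let $\beta$ be a simple root of $\mfk$ and $l\in\Z_{>0}$. We claim that $(\delta,\beta^\vee)=0$, and that $M_h(\mu)$ has a singular vector of depth $l\beta$ whenever $h>0$ and $(\mu,\beta^\vee)=l$.

Let $D_\gamma(h,\mu)$ be the Gram determinant at depth $\gamma$, and let $\mu_0$ be a generic point of the hyperplane $(\mu+\delta,\beta^\vee)=l$. By the Shapovalov formula for $\mfk$, the function $D_{l\beta}(0,-)$ changes sign across this hyperplane at $\mu_0$, while $D_\gamma(0,\mu_0)\ne0$ for $\gamma<l\beta$. So for small $h$ there are zeros $\mu_h\in\mu_0+\R\beta$ of $D_{l\beta}(h,-)$ with $\mu_h\to\mu_0$, and $M_h(\mu_h)$ has a singular vector of depth exactly $l\beta$.

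Proposition \ref{PropDC}(3) gives $\|\mu_h-l\beta\|=\|\mu_h\|$, that is, $(\mu_h,\beta^\vee)=l$. Hence $(\delta,\beta^\vee)=0$ and $\mu_h=\mu_0$. In a PBW basis, the existence of a singular vector of given depth is expressed by the vanishing of minors which are analytic in $(h,\mu)$ for $h>0$. The claim follows.

\emph{Step 2.} Fix $\mu$ satisfying \eqref{EqInt}, and let $d_\gamma$ be the coefficient of $e^{-\gamma}$ on the right of \eqref{EqChar}. By Lemma \ref{LemLimit} and Weyl's character formula for $\mfk$, the form on $M_0(\mu)_\gamma$ is positive semidefinite of rank $d_\gamma$.

Take any sequence $h\to0$. Along a subsequence, the normalized singular vectors of Step 1 converge to singular vectors of $M_0(\mu)$, one for each simple $\beta$. By Lemma \ref{LemLimit}(3), the limits generate the radical of $M_0(\mu)$. By semicontinuity, the form on $M_h(\mu)_\gamma$ has rank at most $d_\gamma$ far enough along the subsequence. So for fixed $\gamma$ and all small $h$, this form has rank at most $d_\gamma$ and at least $d_\gamma$ positive eigenvalues. It is therefore positive semidefinite of rank $d_\gamma$. By analyticity, its rank is at most $d_\gamma$ for every $h>0$.

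\emph{Step 3.} Let $S$ be the set of $h>0$ for which $\dim V_h(\mu)_\gamma=d_\gamma$ for all $\gamma$. By Proposition \ref{PropDC}(3), the character of $V_h(\mu)$ is a linear combination of Verma characters with parameters in the finite set $W_\nu\mu$. The same is true of \eqref{EqChar}. So membership of $S$ is decided by finitely many $\gamma$, independent of $h$. By Step 2, $S$ is open and contains an interval $(0,h_0)$, which we take maximal.

On $(0,h_0)$ each Gram matrix has constant rank, hence constant signature, so it is positive semidefinite. If $h_0$ were finite, $\mu$ would be unitarizable at $h_0$ by continuity. Proposition \ref{PropDC}(4) would then give $h_0\in S$, contradicting maximality. So $h_0=\infty$, and Theorem \ref{ThA} is proved. \qed

\section{The shape of an irreducible representation}

From now on we fix $q$ and $x\in G_{\nu,q}\backslash G_{\R,q}/U_q$. All representations are representations of $C_q(O_x^\nu)$.

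\subsection{Corners}

A pair of weight vectors $(\xi,\eta)$ in $V_\vp$ is \emph{leading} for $\pi$ if $\pi Z(X\xi,Y\eta)=0$ for all words $X,Y$ in the $E_r$ which are not both empty. It is a \emph{corner} if in addition $\pi Z(\xi,\eta)\ne0$. By taking adjoints, $(\tau\eta,\tau\xi)$ is then a corner too.

\begin{Lem}\label{LemCorner}
Let $\xi,\eta\in V_\vp$ and $\xi',\eta'\in V_{\vp'}$ be weight vectors, and put $c=\pi Z(\xi,\eta)$ and $c'=\pi Z(\xi',\eta')$.
\begin{enumerate}
\item If $\pi Z(X\xi',\eta')=0$ for all nonempty words $X$, then $\pi\mcZ(\xi\otimes\xi',\eta\otimes\eta')=q^{([\xi]-\tau[\eta],[\xi'])}cc'$.
\item If $(\xi,\eta)$ is leading, then $cc'=q^{([\xi]+\tau[\eta],[\xi']-\tau[\eta'])}c'c$.
\item Let $\pi$ be irreducible and let both pairs be corners. Then $c$ is a unimodular scalar, its \emph{phase}, times an injective, diagonalizable, positive operator. Moreover
\[
([\xi]+\tau[\eta],[\xi']-\tau[\eta'])=0,\qquad([\xi],[\xi'])=([\eta],[\eta']).
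\]
If $\vp'\perp J$, both sides of the last equation equal $(\vp,\vp')$.
\end{enumerate}
\end{Lem}
\begin{proof}
In \eqref{EqFus} the $R$-matrices raise the row of the second leg and leave its column alone. In the outer expressions of \eqref{EqRE} they raise the row and the column of the first leg. So in (1) and (2) only their diagonal parts contribute.

For (3), taking adjoints in (2) shows that $c^*$ satisfies the same commutation relations as $c$. Hence $c$ and $c^*$ are injective, $|c|$ satisfies these relations too, and the polar part of $c$ is scalar. The exponents in (2) lie in a discrete subgroup of $\R$, so some nontrivial imaginary power of $|c|$ is scalar. Thus $|c|$ is diagonalizable.

Two injective positive operators can only $q$-commute with exponent zero, which is the first equation. Adding it to the same equation with the two corners exchanged gives the second. If $\vp'\perp J$, then $\msR_{21}\msR_{12}\mcZ=q^{-2(\vp,\vp')}\mcZ$. Evaluate the left side by the first expression in \eqref{EqRE} and the right side by (1). This gives $([\xi],[\xi'])=(\vp,\vp')$.
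\end{proof}

By part (1), for fixed $y,w\in W$ the set of $\vp$ for which $(\xi_{y\vp},\xi_{w\vp})$ is leading is closed under addition. On this set the operators $c_\vp=\pi Z(\xi_{y\vp},\xi_{w\vp})$ satisfy
\begin{equation}\label{EqMult}
c_\vp c_{\vp'}\doteq c_{\vp+\vp'}.
\end{equation}

\begin{Prop}\label{PropShape}
Let $\pi$ be irreducible. There is a unique monomial $n_\pi=\dot yu\msE\dot w^{-1}$ such that, for every $\vp\in P^+$, the pair $(\xi_{y\vp},\xi_{w\vp})$ is a corner with phase $u(\vp)$. It is balanced. All columns of $\pi(Z_\vp)$ of weight $\not\le w\vp$ vanish, and in the column $\xi_{w\vp}$ all rows of weight $\not\le y\vp$ vanish.
\end{Prop}
\begin{proof}
We have $\pi(Z_\vp)\ne0$, because $\pi*\pi_{\mathrm{reg}}$ is faithful and $a_\vp\ne0$. Any maximal weight $\kappa$ of a nonzero column is the column weight of a corner: take a nonzero entry of column weight $\kappa$ whose row weight is maximal.

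We apply Lemma \ref{LemCorner}(3). For $\vp=\rho^J$ it gives $\|\kappa\|=\|\rho^J\|$, so $\kappa=w\rho^J$ with $w\in W^J$. For general $\vp$ it then gives $(w^{-1}\kappa,\rho^J)=(\vp,\rho^J)$, so $\kappa\in w(\vp-Q_J^+)$. Hence $\kappa\le w\vp$, with equality if $\vp\perp J$.

Next we show that the column $\xi_{w\vp}$ is nonzero for every $\vp$. Choose $\vp^\dagger$ whose restriction to the derived group of $L_J$ is dual to that of $\vp$. There is then an intertwiner $\iota\colon V_{\vp''}\to V_{\vp^\dagger}\otimes V_\vp$ with $\vp''\perp J$ and $\vp^\dagger+\vp-\vp''\in Q_J^+$. The vector $\xi_{w\vp''}\otimes\xi_{w\vp}^*$ is cyclic in $V_{\vp''}\otimes V_\vp^*$. This is standard for $w=e$, and it follows in general by induction on the length, using the rank one case. So there is $\eta$ such that $\iota^*(\eta\otimes\xi_{w\vp})$ is a nonzero multiple of $\xi_{w\vp''}$. If the column $\xi_{w\vp}$ vanished, then by \eqref{EqFus} so would the column $\xi_{w\vp''}$, which we have excluded.

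Now every maximal weight of a nonzero row in the column $\xi_{w\vp}$ gives a corner. Any two such weights, for $\vp$ and $\vp'$, have inner product $(\vp,\vp')$. So there is only one for each $\vp$, and it equals $y\vp$ for a single $y\in W$. The phases form a character by \eqref{EqMult}.

The same inner product formulas give uniqueness. Applied to the adjoint corner at $\rho^J$, they give $\tau(y)\rho^J=w\rho^J$. The first equation in Lemma \ref{LemCorner}(3) now says that the orthogonal map $y^{-1}\circ\tau\circ w$ is symmetric. So $n_\pi$ is balanced.
\end{proof}

We call $n_\pi$ the \emph{shape} of $\pi$, and $(y,w)$ the pair of $\pi$. The shape depends only on $\ker\pi$, and $n_{\pi*\chi_t}=n_\pi\cdot t$.

\subsection{The second column}

Let $\pi$ be irreducible with shape $n=\dot yu\msE$, and let $r\in J$. Put $\vp=\vp_r$, $\eta_1=\xi_\vp$, $\eta_2=\xi_{s_r\vp}$ and $\vp''=2\vp-\alpha_r$. There is an isometric intertwiner $\iota\colon V_{\vp''}\to V_\vp\otimes V_\vp$ with
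\[
\iota\xi_{\vp''}\doteq\eta_1\otimes\eta_2-q_r\,\eta_2\otimes\eta_1 .
\]
Suppose that the rows of weight $>[\xi']$ vanish in both columns $\eta_1,\eta_2$. Then Lemma \ref{LemCorner}(1) gives
\begin{equation}\label{EqFZ}
\epsilon_r\,\pi Z(\iota^*(\xi\otimes\xi'),\xi_{\vp''})\doteq\pi\Big(Z(\xi,\eta_1)Z(\xi',\eta_2)-q_rq^{(\alpha_{\tau r},[\xi'])}Z(\xi,\eta_2)Z(\xi',\eta_1)\Big).
\end{equation}
If $v<vs_r$, then applying maximal powers of the $F$'s along a reduced word for $v$ to $\iota\xi_{\vp''}$ shows that
\begin{equation}\label{EqNeg}
\iota^*(\xi_{vs_r\vp}\otimes\xi_{v\vp})\doteq-\xi_{v\vp''}.
\end{equation}
Both formulas also hold at $q=1$, with $n$ in place of $\pi(Z)$.

\begin{Lem}\label{LemSecond}\leavevmode
\begin{enumerate}
\item We have $\pi Z(\xi',\eta_2)=0$ if $[\xi']\not\le y\vp_r$ and $[\xi']\not\le ys_r\vp_r$.
\item If $ys_r<y$, then for every $\vp'\in P^+$ the pair $(\xi_{ys_r\vp'},\xi_{s_r\vp'})$ is a corner, with phase $\langle\xi_{ys_r\vp'},n\xi_{s_r\vp'}\rangle$.
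\end{enumerate}
\end{Lem}
\begin{proof}
(1) Take a counterexample $\xi'$ of maximal weight, and apply \eqref{EqFZ} with $\xi=\xi_{y\vp}$. The last term vanishes and the first factor is injective, so the right side is nonzero. Proposition \ref{PropShape} forces $y\vp+[\xi']\le y\vp''=y\vp+ys_r\vp$, a contradiction.

(2) By \eqref{EqMult} it suffices to treat fundamental weights, and only $\vp'=\vp_r$ is new. Since $ys_r\vp>y\vp$, the pair is leading by (1). Formulas \eqref{EqFZ} and \eqref{EqNeg} give $c_\vp\,\pi Z(\xi_{ys_r\vp},\eta_2)\doteq-\epsilon_rc_{\vp''}$, and the same identity holds for the entries of $n$.
\end{proof}

\section{Rank one convolutions}\label{SecAsc}

\subsection{Ascents}

Let $n$ be a balanced monomial with pair $(y,w)$. We call $r$ an \emph{ascent} of $n$ in the following three cases, and define a new pair $(y',w')$.
\begin{itemize}
\item[(A)] $s_rw<w$. Put $(y',w')=(s_{\tau r}y,s_rw)$.
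\item[(B)] $w=e$, $ys_r<y$ and $s_{\tau r}y\ne ys_r$. Put $(y',w')=(s_{\tau r}ys_r,e)$.
\item[(C)] $w=e$, $ys_r<y$ and $s_{\tau r}y=ys_r$. Put $(y',w')=(ys_r,e)$.
\end{itemize}
In case (A), $w^{-1}\alpha_r$ is negative and outside $\Delta_J$. Hence $w'\in W^J$, and $s_{\tau r}y<y$ because $y\in\tau(w)W_J$. If $w=e$, then $y\in W_J$ and $\tau(y)=y^{-1}$. So $r\in J$ in cases (B) and (C), and $s_{\tau r}ys_r<ys_r$ in case (B). An ascent exists unless $(y,w)=(e,e)$, and $\ell(y')+\ell(w')<\ell(y)+\ell(w)$.

In cases (A) and (B) put $n^\uparrow=\{n\cdot\dot s_r\}$.

In case (C) we have $y'\alpha_r=\alpha_{\tau r}$. Put $\xi_1=\xi_{y'\vp_r}$ and $\xi_2=\xi_{y\vp_r}$, and call $\sfB_{ij}=Z(\xi_i,\eta_j)$ the \emph{block}. The block of $n$ is antidiagonal and unitary. Let $\omega^2$ be the product of its two entries. Then $\bar\omega$ times the block is selfadjoint, with eigenvalues $\pm1$. Let $U_r=T\cdot SU(2)_r$. We have $n\cdot SU(2)_r\subseteq\dot y'\msE U_r$, and an element of the latter set is a monomial as soon as its block is diagonal. So $n\cdot SU(2)_r$ contains two monomials $n^\pm$ with pair $(y',e)$. Their characters agree with that of $n$ on $\alpha_r^\perp$, and take the values $\pm\omega$ at $\vp_r$. Put $n^\uparrow=\{n^+,n^-\}$.

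In all cases $n^\uparrow\subseteq n\cdot U$. If $r$ is an ascent of the same type for $n_1$ and $n_2$, then
\begin{equation}\label{EqInj}
(n_1^\uparrow\cdot T)\cap n_2^\uparrow\ne\emptyset\quad\Longrightarrow\quad n_2\in n_1\cdot T.
\end{equation}
This is clear for (A) and (B). For (C), after a translation the two characters agree on $\alpha_r^\perp$, and we use that $n\cdot\alpha_r^\vee(z)=n\,\alpha_r^\vee(z^2)$.

\subsection{Going up}

\begin{Prop}\label{PropAB}
Let $r$ be an ascent of $n$ of type (A) or (B), and let $\pi$ be a direct sum of irreducible representations of shape $n$. Then
\[
(\pi*\mbs_r)(\msA)''=\pi(\msA)''\overline\otimes B(\ell^2(\mathbb N)).
\]
If $\pi$ is irreducible, the irreducible representation $\pi*\mbs_r$ has shape $n\cdot\dot s_r$.
\end{Prop}
\begin{proof}
Put $(y_1,w_1)=(s_{\tau r}y',s_rw')$. By Proposition \ref{PropShape} in case (A), and Lemma \ref{LemSecond} in case (B), each $(\xi_{y_1\vp},\xi_{w_1\vp})$ is a corner. The phase of the associated operator $c_\vp$ is the corresponding entry of $n$.

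Since $y'<y_1$ and $w'<w_1$, the Demazure modules $U_q(\mathfrak b)\xi_{y_1\vp}$ and $U_q(\mathfrak b)\xi_{w_1\vp}$ are stable under $F_{\tau r}$ and $F_r$ respectively. For $\xi$ and $\eta$ in these modules we therefore have
\[
(\pi*\mbs_r)Z(\xi,\eta)=c_\vp\otimes\mbs_r\big(\tau(U(\xi_{y_1\vp},\xi))^*\,U(\xi_{w_1\vp},\eta)\big).
\]
So $(\xi_{y'\vp},\xi_{w'\vp})$ is a corner for $\pi*\mbs_r$. Its value is $c_\vp\otimes\mathsf b^{m+m'}$, where $m=(y'\vp,\alpha_{\tau r}^\vee)$ and $m'=(w'\vp,\alpha_r^\vee)$. This gives the statement on the shape.

Let $M=(\pi*\mbs_r)(\msA)''$. Take $\vp=\rho$ and $\xi=\xi_{y'\rho}$, and let $\eta$ run over an orthonormal weight basis of the $\alpha_r$-string through $\xi_{w'\rho}$. We find elements $c_\rho\otimes\mathsf b^mX_j\in M$ with $\sum_jX_jX_j^*=1$. Hence $M$ contains the injective operator $|c_\rho|\otimes\mathsf b^m$, and therefore each $1\otimes X_j$. Since $m'>0$, the $X_j$ include $\mathsf b^{m'}$ and a weighted shift with nonzero weights, so they generate $B(\ell^2(\mathbb N))$. Finally, the image of the coaction and $1\otimes\mcO_q(U)$ together generate $\msA\otimes\mcO_q(U)$.
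\end{proof}

In the rest of this section, whenever we are in case (C) we assume:
\begin{equation}\tag{H}\label{Hyp}
\text{irreducible representations with pair $(y',e)$ have their shape in $X_\nu$, and are determined by it.}
\end{equation}
This will be an induction hypothesis.

\begin{Lem}\label{LemBlock}
In case (C), let $\pi$ be irreducible with pair $(y,e)$ or $(y',e)$, and with character $u$. There is $\omega\in\mathbb T$ with the following properties.
\begin{enumerate}
\item In a decomposition of $\pi*\mbs_r$ into irreducibles, almost every component with $\sfB_{11}\ne0$ has pair $(y',e)$. Its character agrees with $u$ on $\alpha_r^\perp$ and takes the value $\pm\omega$ at $\vp_r$.
\item The matrix $\bar\omega\pi(\sfB)$ defines a $*$-representation of $\mcO_{q_r}(H_2)$. In it $\mathsf D\doteq\bar\omega^2\epsilon_rc_{\vp''}$, where $\vp''=2\vp_r-\alpha_r$.
\end{enumerate}
\end{Lem}
\begin{proof}
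By Proposition \ref{PropShape} and Lemma \ref{LemSecond}(1), the columns $\eta_1,\eta_2$ vanish in all rows whose weight lies in $y'\vp_r+\Z\alpha_{\tau r}+Q^+$ but not in $y'\vp_r+\Z\alpha_{\tau r}$. Hence $(\xi_1,\eta_1)$ is leading for $\pi*\mbs_r$. For $\vp\perp\alpha_r$, the pair $(\xi_{y'\vp},\xi_\vp)$ is likewise leading for $\pi*\mbs_r$, with value $c_\vp\otimes1$. So the components in (1) have the stated pair and the stated character on $\alpha_r^\perp$.

By \eqref{Hyp} their shapes lie in $X_\nu$, and any two of them have the form $m$ and $m\alpha_r^\vee(z)$. Both are fixed by $m\mapsto\tau(m)^*$, and $y'\alpha_r=\alpha_{\tau r}$, so $z=\bar z$. This proves (1).

It follows that
\[
\bar\omega(\pi*\mbs_r)(\sfB_{11})=\sum_{i,j}\bar\omega\pi(\sfB_{ij})\otimes\mbs_r(U_{i1}^*U_{j1})
\]
is selfadjoint. The four operators in the second leg are linearly independent, so the matrix $\bar\omega\pi(\sfB)$ is selfadjoint.

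Now restrict \eqref{EqRE} to the block. Terms which raise the first leg out of the block vanish. The remaining terms give the rank one reflection equation, up to scalar factors which agree on both sides because $\|y'\vp_r\|=\|\vp_r\|$. The formula for $\mathsf D$ is \eqref{EqFZ} with $\xi=\xi_2$ and $\xi'=\xi_1$, combined with \eqref{EqNeg}.
\end{proof}

\begin{Prop}\label{PropC}
Let $r$ be an ascent of $n$ of type (C), and let $\pi$ be irreducible of shape $n$. Then $\pi*\mbs_r$ is a sum of nonzero multiples of two irreducible representations, of shapes $n^+$ and $n^-$. Moreover, $n$ determines $\pi$ up to equivalence.
\end{Prop}
\begin{proof}
We have $\pi(\sfB_{11})=0$. By Lemma \ref{LemSecond}, $\pi(\sfB_{21})$ and $\pi(\sfB_{12})$ are corners whose phases are the entries of $n$. Since $\bar\omega\pi(\sfB)$ is selfadjoint, the number $\omega$ of Lemma \ref{LemBlock} is, up to sign, the one used to define $n^\pm$. We rescale $\sfB$ by $\bar\omega$.

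The representation $\pi(\sfB)$ of $\mcO_{q_r}(H_2)$ is a direct integral of characters with $\mathsf D<0$. By Proposition \ref{PropPod}, $(\pi*\mbs_r)(\sfB_{11})$ is injective and takes both signs. The first claim now follows from Lemma \ref{LemBlock}(1) and \eqref{Hyp}, because a direct integral of equivalent irreducible representations is a multiple of one of them \cite[\S8.1]{Di}.

Let $\pi_1$ and $\pi_2$ have shape $n$. Then $\pi_1*\mbs_r$ and $\pi_2*\mbs_r$ contain the same irreducible representation $\sigma$ of shape $n^+$. In $\sigma$, the operators $\mathsf D$ and $\sfB_{11}$ are multiples of corners, hence diagonalizable. In an eigenspace of $\mathsf D$, choose a unit eigenvector $\zeta$ for the largest eigenvalue of $\sfB_{11}$. It is killed by $\sfB_{21}$, which raises this eigenvalue. By the formulas for $\mathsf D$ and $\mathsf T$, it is therefore also an eigenvector of $\mathsf T$.

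On the corresponding joint eigenspace of $\pi_i(\mathsf D)$ and $\pi_i(\mathsf T)$, the block acts by a single character $\chi$, which is the same for $i=1,2$. So inside $\pi_i*\mbs_r$ we have $\zeta=h_i\otimes e_0^+$ for a unit vector $h_i$ in that eigenspace. The unit vectors $\zeta_k\doteq\sigma(\sfB_{12})^k\zeta$ correspond to $h_i\otimes e_k^+$.

We show that the states $\phi_i(f)=\langle h_i,\pi_i(f)h_i\rangle$ coincide, which gives $\pi_1\cong\pi_2$. Let $f\in\msA$ have weight $j$ for the circle $\alpha_r^\vee(\mathbb T)$.

If $j=0$, then $(\pi_i*\mbs_r)(f)-\pi_i(f)\otimes1$ is a finite sum of elementary tensors with compact second leg. Hence $\phi_i(f)=\lim_k\langle\zeta_k,\sigma(f)\zeta_k\rangle$, which does not depend on $i$.

If $j$ is even, we reduce to $j=0$ by multiplying with a power of $\sfB_{12}$ or $\sfB_{21}$. These elements have weights $\mp2$, and act on $h_i$ by nonzero scalars independent of $i$.

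Let $j$ be odd. By Lemma \ref{LemCorner}(2), $f$ multiplies the eigenvalues of $\sfB_{11}^2\mathsf D^{-1}$ in $\pi_i*\mbs_r$ by $q_r^{-2j}$. On the vectors $h_i\otimes e_k^+$ these eigenvalues have ratios in $q_r^{4\Z}$, and the same holds for the vectors $h_i\otimes e_k^-$. The two families lie in disjoint subrepresentations. So the compression of $(\pi_i*\mbs_r)(f)$ to $h_i\otimes\ell^2(\mathbb N)$ is zero. The counit factors through $\mbs_r$, so $\phi_i(f)=0$.
\end{proof}

\subsection{Going down}

\begin{Prop}\label{PropDown}
Let $r$ be an ascent of the balanced monomial $n$. If some $n'\in n^\uparrow$ is the shape of an irreducible representation $\pi'$, then $n$ is also a shape.
\end{Prop}
\begin{proof}
Let $\lambda_r$ be the regular representation of the quantum subgroup $U_{r,q}$. The C$^*$-algebra $C(U_{r,q})$ is type I, with irreducible representations $\chi_t$ and $\mbs_r*\chi_t$. Put $\tilde\pi=\pi'*\lambda_r$, and let $\mathscr C$ be the C$^*$-algebra it generates. Then $U_{r,q}$ acts on $\mathscr C$, and $\pi'$ factors through $\mathscr C$.

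Take $\vp=\rho^J$ in case (A), $\vp=\rho-\vp_r$ in case (B), and $\vp=\vp_r$ in case (C). In each case $m=(y'\vp,\alpha_{\tau r}^\vee)>0$. The pair $(\xi_{y'\vp},\xi_{w'\vp})$ is leading for $\tilde\pi$. Indeed, $U_{r,q}$ changes row weights only by multiples of $\alpha_{\tau r}$ and column weights only by multiples of $\alpha_r$, so Proposition \ref{PropShape} and Lemma \ref{LemSecond}(1) apply. In case (A), all columns above $\xi_{w'\vp}$ vanish in $\tilde\pi$, and by adjoints so do all rows above $\xi_{y'\vp}$. These statements also hold for the multiples $l\vp$.

Put $c=\tilde\pi Z(\xi_{y'\vp},\xi_{w'\vp})$. By Lemma \ref{LemCorner}, $c$ is normal and $\mathscr I=\overline{c\,\mathscr C}$ is an ideal.

\emph{Claim: $\mathscr I$ contains no nonzero positive $U_{r,q}$-invariant element.}

Suppose $b$ is such an element. It has $T$-weight zero, so it commutes with $c_{l\vp}\doteq c^l$. By invariance, it commutes with the $U_{r,q}$-module generated by $c_{l\vp}$. This module consists of all entries whose row is in the $\alpha_{\tau r}$-string through $\xi_{ly'\vp}$ and whose column is in the $\alpha_r$-string through $\xi_{lw'\vp}$. Here we use that the tensor product of a highest and a lowest weight vector is cyclic.

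We have $b=\pi'(b)\otimes1$. Let $e=e'\otimes1$ be a nonzero spectral projection of $b$ for an interval bounded away from $0$. Since $b$ is a norm limit of elements of $c\,\mathscr C$, the operator $c$ is invertible on the range of $e$. In the same way $\pi'(c)$ is invertible on the range of $e'$.

In case (C), Lemma \ref{LemBlock} gives a representation of $\mcO_{q_r}(H_2)$ on the range of $e'$, in which $\sfB_{11}$ is invertible. The formula for $\mathsf D$ also holds for $n'$ at $q=1$. So $\mathsf D$ has the sign of the determinant of the block of $\bar\omega n'$, which is $-1$. This contradicts Proposition \ref{PropPod}.

In cases (A) and (B), write $\xi^+,\xi^-$ for the highest and lowest vectors of the row string for $l\vp$, and $\eta^+,\eta^-$ for those of the column string. Let $f$ be the entry $\tilde\pi Z(\xi^-,\eta^+)$ for $l=1$. As $m>0$, Lemma \ref{LemCorner}(2) gives $cf=q^kfc$ with $k\ne0$. Since $c$ is invertible on the range of $e$, we have $f^le=0$ for large $l$.

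The columns above $\eta^+$ vanish, and a tensor product of two extremal vectors for the same Weyl group element is an eigenvector of $\msR$. So \eqref{EqFus} gives $f^l\doteq\tilde\pi Z_{l\vp}(\xi^-,\eta^+)$. In case (B) we have $\eta^+=\eta^-$. In case (A) only the Cartan component occurs in $\mcZ$, and the projections of $\eta^-\otimes\eta^+$ and $\eta^+\otimes\eta^-$ to it are positive multiples of each other. Lemma \ref{LemCorner}(1) then gives
\[
\tilde\pi\big(Z(\xi^-,\eta^-)Z(\xi^+,\eta^+)\big)\doteq\tilde\pi\big(Z(\xi^-,\eta^+)Z(\xi^+,\eta^-)\big).
\]
So in both cases $\tilde\pi Z_{l\vp}(\xi^-,\eta^-)e=0$. As $e=e'\otimes1$, every element $g$ of the $U_{r,q}$-module generated by this entry satisfies $\pi'(g)e'=0$. That module contains $c_{l\vp}$, which is injective in $\pi'$. This contradiction proves the claim.

The coaction induces a map $\mathscr C\to(\mathscr C/\mathscr I)\otimes C(U_{r,q})$. It is injective, because averaging a nonzero positive element of its kernel would contradict the claim. Extend $\pi'$ to an irreducible representation of the tensor product. Since $C(U_{r,q})$ is type I, we obtain $\pi'\subseteq\pi*\varsigma$ with $\pi$ and $\varsigma$ irreducible and $\pi(c)=0$. As $\pi'(c)\ne0$, we must have $\varsigma=\mbs_r*\chi_t$.

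It remains to identify $n_\pi$. Let $(y_\pi,w_\pi)$ be its pair. The representations $\pi$ and $\pi'$ annihilate the same $U_{r,q}$-submodules of $\msA$. Looking at the columns of $Z_{\rho^J}$, we get $w_\pi\rho^J\in w'\rho^J+\Z\alpha_r$. So $w_\pi\rho^J$ equals $w'\rho^J$ or $s_rw'\rho^J$.

In case (A), the equation $\pi(c)=0$ excludes the first possibility, so $w_\pi=w$. In cases (B) and (C) we get $w_\pi=e$. The same argument for the rows in the first column of $Z_{\rho-\vp_r}$ then gives $y_\pi\in\{e,s_{\tau r}\}\,y'\,\{e,s_r\}$. We have $\tau(y_\pi)=y_\pi^{-1}$, and $y_\pi\ne y'$ because $\pi(c)=0$. Hence $y_\pi=y$.

In all cases $r$ is an ascent of $n_\pi$ of the same type as for $n$. Propositions \ref{PropAB} and \ref{PropC} give $n'\in n_\pi^\uparrow\cdot t$. By \eqref{EqInj}, $n$ is the shape of $\pi*\chi_{t'}$ for some $t'\in T$.
\end{proof}

\section{The irreducible representations of $C_q(O_x^\nu)$}

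\begin{Theorem}\label{ThB}
Let $x\in G_{\nu,q}\backslash G_{\R,q}/U_q$. The map $\pi\mapsto n_\pi\cdot AN$ is a $T$-equivariant bijection from the equivalence classes of irreducible representations of $C_q(O_x^\nu)$ onto $X_\nu/AN=G_\nu\backslash G/AN$. The C$^*$-algebra $C_q(O_x^\nu)$ is type I.
\end{Theorem}
\begin{proof}
By Lemma \ref{LemClass}(1) and Proposition \ref{PropShape}, we must prove three statements for a balanced monomial $n$: if $n$ is a shape, then $n\in X_\nu$; there is at most one irreducible representation of shape $n$; and if $n\in X_\nu$, then $n$ is a shape. We use induction on $\ell(y)+\ell(w)$.

For the pair $(e,e)$ all three follow from Proposition \ref{PropDC}(2) and Lemma \ref{LemClass}(2). Otherwise choose an ascent $r$. The induction hypothesis includes \eqref{Hyp}.

If $n$ is a shape, then by Propositions \ref{PropAB} and \ref{PropC} so are the elements of $n^\uparrow$. They lie in $X_\nu$ by induction, and in $n\cdot U$ by construction. Hence $n\in X_\nu$.

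Let $\pi_1$ and $\pi_2$ have shape $n$. In case (C) they are equivalent by Proposition \ref{PropC}. In cases (A) and (B), induction gives $\pi_1*\mbs_r\cong\pi_2*\mbs_r$. By Proposition \ref{PropAB} for $\pi_1\oplus\pi_2$, an intertwiner between these has the form $X\otimes1$ with $X$ intertwining $\pi_1$ and $\pi_2$.

If $n\in X_\nu$, then $n^\uparrow\subseteq X_\nu$ consists of shapes by induction. So $n$ is a shape by Proposition \ref{PropDown}.

Finally, the shape depends only on the kernel, so irreducible representations with the same kernel are equivalent. Since $C_q(O_x^\nu)$ is separable, it is type I by Glimm's theorem \cite[\S9.1]{Di}.
\end{proof}

\begin{Cor}\label{CorSeries}
The C$^*$-algebra $C_q(O_x^\nu)$ has a finite composition series whose subquotients correspond to the $T$-orbits of monomials in $X_\nu$, that is, to $G_\nu\backslash G/B$. The shape is a homeomorphism from the spectrum of each subquotient onto its $T$-orbit.
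\end{Cor}
\begin{proof}
There are finitely many $T$-orbits, by Lemma \ref{LemClass}(2), \eqref{EqInj} and induction. List the pairs $(y,w)$ lexicographically, first by decreasing $w\rho$ and then by decreasing $y\rho$, using a total order which refines dominance. Let $\mathscr I_k$ be the ideal generated by the entries $Z(\xi_{y\rho},\xi_{w\rho})$ for the first $k$ pairs. By Proposition \ref{PropShape}, the spectrum of $\mathscr I_k/\mathscr I_{k-1}$ consists of the irreducible representations with the $k$-th pair.

Each $c_\vp$ is a normal multiplier of this subquotient. Its phase lies in a given closed set exactly when a certain continuous function of $c_\vp$ is annihilated. So the shape is continuous on this spectrum. Its inverse is continuous on each of the finitely many compact $T$-orbits, since it is given there by $n\cdot t\mapsto\pi*\chi_t$. Splitting each subquotient along these orbits gives the result.
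\end{proof}

\begin{thebibliography}{DCMo2}
\bibitem[DC13]{DC13} K. De Commer, \emph{Representation theory of quantized enveloping algebras with interpolating real structure}, SIGMA 9 (2013), arXiv:1307.3642.
\bibitem[DC]{DC} K. De Commer, \emph{Invariant quantum measure on $q$-deformed twisted adjoint orbits}, arXiv:2001.11734.
\bibitem[DCM]{DCM} K. De Commer and M. Matassa, \emph{Quantum flag manifolds, quantum symmetric spaces and their associated universal $K$-matrices}, Adv. Math. 366 (2020), arXiv:1809.08471.
\bibitem[DCMo1]{DCMo1} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv:2404.03640.
\bibitem[DCMo2]{DCMo2} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra II: Theory of shapes}, J. Algebra (2025).
\bibitem[DCP]{DCP} C. De Concini and C. Procesi, \emph{Quantum groups}, in: $D$-modules, representation theory, and quantum groups, Lecture Notes in Math. 1565, Springer, 1993.
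\bibitem[Di]{Di} J. Dixmier, \emph{C$^*$-algebras}, North-Holland, 1977.
\bibitem[EL]{EL} S. Evens and J.-H. Lu, \emph{On the variety of Lagrangian subalgebras, I}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).
\bibitem[FL]{FL} P. Foth and J.-H. Lu, \emph{A Poisson structure on compact symmetric spaces}, Comm. Math. Phys. 251 (2004).
\bibitem[Ho]{Ho} M. Hoshino, \emph{Semisimple module categories with fusion rules of the compact flag manifold type}, arXiv:2510.12057.
\bibitem[Kn]{Kn} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem[LS]{LS} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. 139 (1991).
\bibitem[Mo]{Mo} S. T. Moore, \emph{Representation theory of the reflection equation algebra III: Classification of irreducible representations}, arXiv:2506.16866.
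\bibitem[Mu]{Mu} A. Mudrov, \emph{Vector bundles on quantum conjugacy classes}, arXiv:2201.04568.
\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. 312 (2012).
\bibitem[RS]{RS} R. W. Richardson and T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).
\bibitem[SD]{SD} J. V. Stokman and M. S. Dijkhuizen, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. 203 (1999).
\bibitem[We]{We} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983).
\end{thebibliography}

\end{document}
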